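\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\F}{\mathfrak F}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cbar}{\overline{C}}

\title[Rational series, trees, and the Connes operator]{Rational series over groups acting on trees\\ and the Connes operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Lauve--Reutenauer characterization of rational series from free groups to groups acting on trees, and from discrete fields to topological fields, complete noetherian rings and discrete commutative rings. We determine the groups that admit such a characterization, as well as the discrete rings and the $C^*$-algebras over which it holds. In particular, it fails over some topological IBN rings. Finally, we give the sharp inequalities between the Connes and Hankel ranks.
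\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Fix a group $G$ and a ring $R$, and let $R^G$ be the set of formal series $\sum_{g\in G}a(g)\,g$. Products and geometric series $a^*=1+a+a^2+\dotsb$ are only partially defined on $R^G$. The series that can be reached from the group ring by these operations and by addition are called \emph{rational}. Lauve and Reutenauer \cite{LR} treated the case where $G$ is a free group of finite rank, $R$ is a field, and each coefficient is required to be a finite sum. They proved that $a$ is rational exactly when its commutator with a certain operator $\F$ on the Cayley tree has finite rank. This is the formal counterpart of a conjecture of Connes \cite{Con} on the reduced $C^*$-algebra, which was proved by Duchamp and Reutenauer \cite{DR}. Later extensions, due to Linnell \cite{Lin}, Miyagawa \cite{Miy} and Yin \cite{Yin}, concern operators on Hilbert space.

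Lauve and Reutenauer ask how general their theorem is. Specifically, they ask whether it holds over every topological ring with invariant basis number (IBN) when convergent sums are allowed \cite[Problem 3]{LR}. A difficulty appears already over $\mathbb R$. In the free group on $x,y$, the classical formula for the Green function of the simple random walk gives
\[
a=\frac{x+x^{-1}+y+y^{-1}}{2\sqrt3},\qquad a^*=3\sum_{g}3^{-|g|/2}\,g .
\]
The star converges, but $a^*a^*$ does not. The argument in \cite{LR} for stars relies on this product, so a different one is needed.

In this paper, we answer their question. Our main result (Theorem \ref{th: main}) applies to any group acting on a tree with finite edge stabilizers, and to coefficients in any topological field or complete noetherian ring. It says that \emph{the series whose Connes operator has finite rank form the rational closure of the group ring and of the series supported on vertex stabilizers.} When the vertex stabilizers are finite, this is a criterion for rationality. The proof cuts each walk in $G$ where it first crosses a given edge of the tree, a device that we borrow from random walks on free groups \cite{Der,Lal}.

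We also locate the limits of the criterion. Over discrete rings it is equivalent to a finiteness condition that every commutative ring satisfies (Theorem \ref{th: discrete}). Over a $C^*$-algebra it holds only in finite dimension (Theorem \ref{th: cstar}). So the answer to \cite[Problem 3]{LR} is negative, even for $C[0,1]$. As for groups, \emph{a finitely generated group has a rationality criterion of this kind if and only if it is virtually free} (Theorem \ref{th: groups}). We do not classify all topological rings; the remaining cases are described in Appendix \ref{sec: extensions}.

Finally, we return to the free group on $n$ generators. The Connes rank $r$ and the Hankel rank $h$ of a rational series satisfy $r\le 2nh$ and $h\le 2nr$ by \cite[Prop.~3.5]{LR}, and \cite[Problem 4]{LR} asks for tight bounds. Theorem \ref{th: ranks} shows that they are $r\le n(h+1)$ and $h\le n(r+1)$.

\section{Convergent Series, Trees, and the Connes Operator}\label{sec: prelims}

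\subsection{Series over a topological ring}

Rings are associative and unital, and carry a Hausdorff ring topology, possibly discrete. Modules are right modules unless we say otherwise. \emph{Noetherian} means left and right noetherian.

\subsubsection{Convergent sums}
A sum $\sum_i r_i$ in $R$ \emph{converges} if the net of its finite partial sums does. A convergent sum may be multiplied termwise by a constant. If $R$ is complete, then its subsums converge, and it may be evaluated block by block along any partition of the index set \cite[Ch.~III, \S5]{Bou}. A discrete ring is complete, and convergence there means that almost all terms vanish.

\subsubsection{Products and stars}
We view $a\in R^G$ also as the $G\times G$ matrix $a(u,v):=a(u^{-1}v)$. The product $ab$ \emph{converges} if all the sums $(ab)(u,v)=\sum_w a(u,w)b(w,v)$ do.

A \emph{walk} from $u$ to $v$ is a sequence $\gamma=(u_0,\dots,u_l)$ in $G$ with $l\ge0$, $u_0=u$ and $u_l=v$. Its \emph{weight} is $\wt(\gamma)=a(u_0,u_1)\dotsb a(u_{l-1},u_l)$. The star $a^*$ \emph{converges} if, for all $u,v$, the sum $a^*(u,v)$ of the weights of all walks from $u$ to $v$ does. Over a discrete field these are the definitions of \cite{LR}. (See \cite{LS} for a related notion for weighted automata, and Appendix \ref{sec: extensions} for a more liberal star.)

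The \emph{rational closure} of a subset of $R^G$ is the smallest set containing it that is closed under sums, convergent products and convergent stars. A series is \emph{rational} if it lies in the rational closure of the group ring $RG$.

\subsection{Groups acting on trees}

Let $G$ act on a tree $T$ with finite edge stabilizers, and fix a vertex $o$. We write $\Rat_T$ for the rational closure of $RG$ together with all series supported on a vertex stabilizer $G_t$. If the vertex stabilizers are finite, then $\Rat_T$ is the set of rational series.

\subsubsection{Hankel blocks}
An oriented edge $e$ has an origin $e^-$, a terminus $e^+$ and a reverse $\bar e$. It cuts $G$ into
\[
J_e=\{g\in G\mid go\text{ is closer to $e^+$ than to $e^-$}\}\quad\text{and}\quad I_e=G\setminus J_e .
\]
Write $e\to e'$ if $e^+=e'^-$ and $e'\ne\bar e$. In that case $I_e\subseteq I_{e'}$ and $J_{e'}\subseteq J_e$.

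The \emph{Hankel block} $H_e(a)$ is the $I_e\times J_e$ submatrix of $a$. Let $C_e(a)\subseteq R^{I_e}$ be the module generated by its columns, and let $\Cbar_e(a)$ be its closure in the product topology. With $(gf)(u)=f(g^{-1}u)$, we have
\begin{equation}\label{eq: stable}
gC_e(a)=C_{ge}(a),\qquad C_{e'}(a)\big|_{I_e}\subseteq C_e(a)\quad\text{if }e\to e'.
\end{equation}

\subsubsection{The Connes operator}
The following is a variant of the Julg--Valette construction \cite{JV}. Let $E$ be a set of representatives for the orbits of oriented edges, and let $G$ act on the first factor of $\mathcal S=G\times E$. A series $a$ maps the free module with basis $\mathcal S$ to $R^{\mathcal S}$, by $s\mapsto\sum_g a(g)\,gs$. Let $P$ be the diagonal projection that keeps $(g,e)$ when $ge$ points towards $o$, and kills it otherwise.

\begin{defi}
The \emph{Connes operator} of $a$ is $[P,a]=Pa-aP$. An operator has \emph{finite rank} if its image is a finitely generated module.
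\end{defi}

Note that $P$ keeps $(u^{-1},e)$ exactly when $u\in J_e$, and that the entry of $a$ at $\big((u^{-1},e),(v^{-1},e)\big)$ is $a(u,v)$. Hence
\[
[P,a]=\bigoplus_{e\in E}\begin{pmatrix}0&-H_e(a)\\ H_{\bar e}(a)&0\end{pmatrix}.
\]
Thus \emph{$[P,a]$ has finite rank if and only if every $C_e(a)$ is finitely generated and $C_e(a)=0$ outside finitely many orbits of edges.}

\subsection{The free group}\label{sec: free}

Let $\Gamma$ be free on a finite set $X$, acting on its Cayley tree, with $o=1$. We identify its elements with reduced words and denote inverses by bars. For $\omega\ne1$, let $\epsilon_\omega$ be the unoriented edge that joins $\omega$ to its longest proper prefix. The operator used in \cite{Con,DR,LR} acts on vertices and edges by $\F\epsilon_\omega=\omega$, $\F\omega=\epsilon_\omega$ and $\F1=0$. We check that it gives the same condition as $P$.

For a nonempty reduced word $w$, put $w\circ a=\sum_\alpha a(\alpha w)\,\alpha$, where $\alpha$ runs over the words for which $\alpha w$ is reduced. For $y\in X\cup\overline X$, let $V_y$ be the module generated by the $w\circ a$ with $w$ beginning in $y$. Its elements are supported on words that do not end in $\bar y$. Set
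\[
V=\sum_yV_y,\qquad M=\sum_yV_y\cdot(y-1).
\]

\begin{prop}\label{th: free}
Over any ring, and for every letter $y$,
\begin{gather}
V_y=y\circ V+(y\circ a)R=y\circ M+(y\circ a)R,\label{eq: Vy}\\
y\circ V_{\bar y}=0,\qquad y\circ\big(V_{\bar y}\cdot(\bar y-1)\big)=0.\label{eq: kill}
\end{gather}
The image of $[\F,a]$ on edges is $M$. Moreover, $[\F,a]$ has finite rank $\iff$ every $V_y$ is finitely generated $\iff$ $[P,a]$ has finite rank.
\end{prop}

\begin{proof}
Let $w$ begin in $z$, and put $f=w\circ a$. Then $y\circ f=(yw)\circ a$ if $z\neq\bar y$, and $y\circ f=0$ if $z=\bar y$. Also,
\[
y\circ\big(f\cdot(z-1)\big)=\delta_{yz}f-y\circ f .
\]
This gives \eqref{eq: kill}, the first equality in \eqref{eq: Vy}, and $y\circ M\subseteq V_y$. By induction on the length of $w$, it also gives $(yw)\circ a\in y\circ M+(y\circ a)R$ whenever $yw$ is reduced. This proves \eqref{eq: Vy}.

Suppose $\bar\omega$ begins in $y$. We have $\alpha\epsilon_\omega=\epsilon_{\alpha\omega}$ unless $\alpha=\alpha_0\bar\omega$ is a reduced factorization, in which case $\alpha\epsilon_\omega=\epsilon_{\alpha_0y}$. So, as in \cite{LR},
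\[
[\F,a]\,\epsilon_\omega=(\bar\omega\circ a)(y-1),\qquad [\F,a]\,\omega=-\F\big((\bar\omega\circ a)(y-1)\big),\qquad [\F,a]\,1=\F a.
\]
Hence $[\F,a]$ has finite rank if and only if $M$ is finitely generated. By \eqref{eq: Vy}, this happens if and only if every $V_y$ is. Finally, if $e$ is the edge from $1$ to $y$, then $u\mapsto u^{-1}$ identifies $C_e(a)$ with $V_y$.
\end{proof}

The result that we generalize reads as follows.

\begin{theo}[Lauve--Reutenauer {\cite[Th.~3.1]{LR}}]\label{th: LR}
Over a discrete field, a series $a$ on $\Gamma$ is rational $\iff$ $[\F,a]$ has finite rank.
\end{theo}

\section{The Rationality Criterion}\label{sec: criterion}

Our main result extends Theorem \ref{th: LR} in both the group and the ring.

\begin{theo}\label{th: main}
Let $G$ act on a tree $T$ with finite edge stabilizers. Let $R$ be a Hausdorff topological ring that is
\begin{enumerate}
\item[(a)] noetherian and complete, or
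\item[(b)] a commutative noetherian domain, or a skew field with continuous inversion.
\end{enumerate}
Then $a\in\Rat_T$ $\iff$ $[P,a]$ has finite rank. In particular, if the vertex stabilizers are finite, then $a$ is rational $\iff$ $[P,a]$ has finite rank.
\end{theo}

For discrete rings we can name the exact hypothesis. Say that $R$ satisfies the \emph{Krylov condition} if, for every $m$, every finitely generated subring $\Sigma\subseteq M_m(R)$ and every column $\rho\in R^m$, the submodule of $R^m$ generated by $\Sigma\rho$ is finitely generated. This holds for $R$ and for $R^\op$ if each finite subset of $R$ lies in a noetherian subring. By Hilbert's basis theorem, it therefore holds for all commutative rings.

\begin{theo}\label{th: discrete}
For a discrete ring $R$, the following are equivalent.
\begin{enumerate}
\item[(1)] Both $R$ and $R^\op$ satisfy the Krylov condition.
\item[(2)] Over both $R$ and $R^\op$, and for every action on a tree with finite vertex stabilizers, $a$ is rational $\iff$ $[P,a]$ has finite rank.
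\item[(3)] Over both $R$ and $R^\op$, and for every free group of finite rank, $a$ is rational $\iff$ $[\F,a]$ has finite rank.
\end{enumerate}
\end{theo}

Sections \ref{sec: closure} and \ref{sec: cutting} contain the tools. The two implications of Theorem \ref{th: main} are proved in Sections \ref{sec: forward} and \ref{sec: reverse}, and Theorem \ref{th: discrete} in Section \ref{sec: discrete}.

\subsection{Closures of column modules}\label{sec: closure}

The next lemma takes the place of \cite[Lemma 3.4]{LR}.

\begin{lemm}\label{th: closure}
\textup{(i)} If $R$ is noetherian and $C_e(a)$ is finitely generated, then so is $\Cbar_e(a)$.

\textup{(ii)} If $R$ is discrete and the rows of $H_e(a)$ span a finitely generated left module, then $\Cbar_e(a)=C_e(a)$.
\end{lemm}

\begin{proof}
In case (i) we can write $H_e(a)=LL'$, where $L'$ has finitely many rows. The rows of $H_e(a)$ lie in the left module spanned by those of $L'$, so they span a finitely generated left module. In both cases, then, there are a finite set $U\subseteq I_e$ and scalars $\beta(p,u)$ such that every column $f$ of $H_e(a)$ satisfies
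\[
f(p)=\sum_{u\in U}\beta(p,u)f(u)\qquad(p\in I_e).
\]
These equations persist on $C_e(a)$, and by continuity on $\Cbar_e(a)$. So restriction embeds $\Cbar_e(a)$ in $R^U$, which proves (i). In case (ii), each element of $\Cbar_e(a)$ agrees on $U$ with an element of $C_e(a)$, and hence equals it.
\end{proof}

\subsection{Cutting products and stars along an edge}\label{sec: cutting}

Assume here that $R$ is complete. An $I_e\times I_e$ matrix $m$ defines a linear map $f\mapsto\sum_pm(\cdot,p)f(p)$ on the submodule of those $f\in R^{I_e}$ for which all these sums converge. We use two such maps. The first is given by the $I_e\times I_e$ submatrix $a_e$ of $a$. The second, $s_e$, is defined when $a^*$ converges: its entry $s_e(u,p)$ is the total weight of the walks from $u$ to $p$ that stay in $I_e$.

\begin{prop}\label{th: cut}
Let $I_e\subseteq Z\subseteq G$ and $v\in J_e$.

\textup{(i)} Suppose $ab$ converges. Then $a_e$ is defined on $C_e(b)$, and the function $u\mapsto\sum_{w\in Z}a(u,w)b(w,v)$ on $I_e$ belongs to $a_e(C_e(b))+\Cbar_e(a)$.

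\textup{(ii)} Suppose $a^*$ converges. For $u\in I_e$, let $\phi(u)$ be the total weight of the walks from $u$ to $v$ whose points, except perhaps the last, lie in $Z$. Then $\phi=s_e(f)$ for some $f\in\Cbar_e(a)$. If $Z=I_e$, one may take for $f$ the column of $H_e(a)$ indexed by $v$.
\end{prop}

\begin{proof}
\emph{(i).} The terms with $w\in I_e$ give $a_e$ applied to a column of $H_e(b)$. The terms with $w\in Z\cap J_e$ give a pointwise limit of linear combinations of columns of $H_e(a)$.

\emph{(ii).} Let $W$ be the set of walks that start in $J_e$, end at $v$, and have all points except perhaps the last in $Z$. Let $q_\gamma$ be the first point of $\gamma\in W$, and put
\[
f(p)=\sum_{\gamma\in W}a(p,q_\gamma)\wt(\gamma)\qquad(p\in I_e).
\]
This is a subsum of $a^*(p,v)$, so it converges. Its finite partial sums lie in $C_e(a)$, so $f\in\Cbar_e(a)$.

Cut a walk counted by $\phi(u)$ at its first step into $J_e$. The pieces are a walk in $I_e$ from $u$ to some $p$, a step from $p$ to $q_\gamma$, and a walk $\gamma\in W$. This decomposition is a bijection. Summing first over $\gamma$, then over the initial walk, and last over $p$, we get $\phi(u)=\sum_ps_e(u,p)f(p)$. If $Z=I_e$, then $W$ consists of the walk $(v)$ alone.
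\end{proof}

\subsection{From rational expressions to finite rank}\label{sec: forward}

\begin{proof}[Proof of Theorem \ref{th: main} (Forward Implication)]
We show that the series whose Connes operator has finite rank include the generators of $\Rat_T$ and are closed under the three operations. Since $R$ is noetherian, it suffices each time to place $C_e$ inside a finitely generated module, and to see that it vanishes outside finitely many orbits. For sums this is clear.
\smallskip

\emph{(i): Generators.} Let $a$ be supported on a single element $g$. If $H_e(a)$ has a nonzero entry at $(u,ug)$, then $u^{-1}e$ lies on the geodesic $[o,go]$. This leaves finitely many orbits for $e$. For each $e$ it leaves finitely many $u$, because edge stabilizers are finite.

Now let $a$ be supported on $G_t$, and let $H_e(a)$ have a nonzero entry at $(u,v)$. Then $ut=vt$. Since $e$ separates $uo$ from $vo$, it separates $uo$ from $ut$, or $vt$ from $vo$. So $u^{-1}e$ or $v^{-1}e$ lies on $[o,t]$, up to orientation. Again only finitely many orbits occur. For each $e$, the nonzero entries lie in the union of finitely many rows and finitely many columns.
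\smallskip

\emph{(ii): Products and stars in case \textup{(a)}.} Proposition \ref{th: cut}, with $Z=G$, shows that $C_e(ab)\subseteq a_e(C_e(b))+\Cbar_e(a)$. It also shows that $C_e(a^*)$ is the image under $s_e$ of a submodule of $\Cbar_e(a)$. These modules are finitely generated by Lemma \ref{th: closure}(i), and they vanish when $C_e(a)$ and $C_e(b)$ do.
\smallskip

\emph{(iii): Products and stars in case \textup{(b)}.} Let $\rk$ denote rank over the (skew) field of fractions of $R$. If a matrix has finite rank, then its column module embeds in some $R^m$ by restriction to finitely many rows. So $C_e(a)$ is finitely generated if and only if $\rk H_e(a)<\infty$. It therefore suffices to prove
\begin{equation}\label{eq: rank}
\rk H_e(ab)\le\rk H_e(a)+\rk H_e(b),\qquad \rk H_e(a^*)\le\rk H_e(a).
\end{equation}

A pointwise limit of matrices of rank at most $r$ has rank at most $r$. In the commutative case, this follows from the continuity of minors. Over a skew field it holds because the invertible matrices of a given size form an open set: pivot on a nonzero entry and apply induction to the Schur complement.

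For a finite set $\Phi\subseteq G$, the $I_e\times J_e$ matrix $\sum_{w\in\Phi}a(u,w)b(w,v)$ has the form $AH_e(b)+H_e(a)B$, with finite inner sums. These matrices tend to $H_e(ab)$, which proves the first inequality.

For the second, let $\Phi$ be a finite set of walks. For $u,p\in I_e$, let $A(u,p)$ be the total weight of the walks in $\Phi$ from $u$ to $p$ that stay in $I_e$. For $q,v\in J_e$, let $B(q,v)$ be the total weight of the walks in $\Phi$ from $q$ to $v$. The $(u,v)$ entry of $AH_e(a)B$ is the total weight of those walks from $u$ to $v$ whose parts before and after the first step into $J_e$ belong to $\Phi$. As $\Phi$ grows, these finite sets increase and exhaust all walks from $u$ to $v$. Hence $AH_e(a)B$ tends to $H_e(a^*)$.
\end{proof}

\subsection{From finite rank to rational expressions}\label{sec: reverse}

This direction holds over every ring, and it uses only sums with finitely many nonzero terms. We adapt Sch\"utzenberger's construction of an automaton \cite[Ch.~1]{BR} to the tree, and then eliminate states as McNaughton and Yamada do \cite{MY}.

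\begin{proof}[Proof of Theorem \ref{th: main} (Reverse Implication)]
Let $[P,a]$ have finite rank.
\smallskip

\emph{(i): A formula along geodesics.} Choose finite sets $Q_e\subseteq J_e$ whose columns generate $C_e(a)$, with $Q_e=\emptyset$ when $C_e(a)=0$. Since edge stabilizers are finite, we may arrange that $Q_{ge}=gQ_e$. For $v\in J_e$, choose scalars $c_e(q,v)$ such that
\[
a(u,v)=\sum_{q\in Q_e}a(u,q)\,c_e(q,v)\qquad(u\in I_e).
\]
As $G$ acts freely on the pairs $(e,v)$, we may arrange that $c_{ge}(gq,gv)=c_e(q,v)$. Suppose the geodesic from $uo$ to $vo$ is $e_1\to\dots\to e_l$, with $l\geq1$. Applying the last formula to $e_l,e_{l-1},\dots,e_1$ in turn gives
\begin{equation}\label{eq: geodesic}
a(u,v)=\sum_{q_i\in Q_{e_i}}a(u,q_1)\,c_{e_1}(q_1,q_2)\dotsb c_{e_{l-1}}(q_{l-1},q_l)\,c_{e_l}(q_l,v).
\end{equation}

\emph{(ii): An automaton.} Let $\Omega$ be the directed graph with states $u^{\rm in}$ and $u^{\rm out}$ for $u\in G$, states $(e,q)$ for $q\in Q_e$, and the following weighted arcs:
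\[
\begin{array}{lll}
u^{\rm in}\longrightarrow v^{\rm out}&\text{of weight }a(u,v),&\text{if }uo=vo;\\
u^{\rm in}\longrightarrow (e,q)&\text{of weight }a(u,q),&\text{if }uo=e^-;\\
(e,q)\longrightarrow (e',q')&\text{of weight }c_e(q,q'),&\text{if }e\to e';\\
(e,q)\longrightarrow v^{\rm out}&\text{of weight }c_e(q,v),&\text{if }e^+=vo.
\end{array}
\]
The group $G$ acts freely on the states, with finitely many orbits, and it preserves arcs and weights. A path in $\Omega$ follows a geodesic of $T$ that is determined by its two ends. So any two states are joined by finitely many paths. By \eqref{eq: geodesic}, the paths from $1^{\rm in}$ to $g^{\rm out}$ have total weight $a(g)$.
\smallskip

\emph{(iii): Elimination.} Let $\omega_1=1^{\rm in}$, $\omega_2=1^{\rm out}$, $\omega_3,\dots,\omega_m$ represent the orbits of states. For $0\le l\le m$, let $b^{(l)}_{ij}(g)$ be the total weight of the nonempty paths from $\omega_i$ to $g\omega_j$ whose intermediate states lie in $G\omega_1\cup\dots\cup G\omega_l$.

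An arc from $\omega_i$ to $g\omega_j$ forces $gt'=t$, for two vertices $t,t'$ of $T$ that depend only on $i,j$. So $b^{(0)}_{ij}$ is supported on a coset $G_tg_0$, and it belongs to $\Rat_T$. Cutting paths at their visits to $G\omega_l$ gives
\[
b^{(l)}_{ij}=b^{(l-1)}_{ij}+\Big(b^{(l-1)}_{il}\big(b^{(l-1)}_{ll}\big)^*\Big)\,b^{(l-1)}_{lj}.
\]
Consider the sum that defines a given coefficient of the star, or of one of the two products. Each nonzero term gives rise to a path between two fixed states, and the visits of that path to $G\omega_l$ determine the term. So there are finitely many nonzero terms. By induction, $a=b^{(m)}_{12}\in\Rat_T$.
\end{proof}

\subsection{Discrete rings}\label{sec: discrete}

Assume now that the vertex stabilizers are finite. A \emph{stable system} is a family of finitely generated modules $N_e\subseteq R^{I_e}$, zero outside finitely many orbits, such that $gN_e=N_{ge}$, and $N_{e'}|_{I_e}\subseteq N_e$ whenever $e\to e'$.

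\begin{lemm}\label{th: krylov}
Let $R$ satisfy the Krylov condition. If there is a stable system with $C_e(a)\subseteq N_e$ for all $e$, then $[P,a]$ has finite rank.
\end{lemm}

\begin{proof}
The module $N=\bigoplus_{e\in E}N_e$ is finitely generated. For $e,e'\in E$ and $g\in G$ with $e\to ge'$, consider the endomorphism of $N$ that sends $f\in N_{e'}$ to $(gf)|_{I_e}\in N_e$ and kills the other summands. Only finitely many of these maps are nonzero, as vertex stabilizers are finite. For the same reason, there are finitely many nonzero columns $a(\cdot,v)|_{I_e}$ with $e\in E$ and $vo=e^+$.

Let $N'$ be the smallest submodule of $N$ that contains these columns and is stable under these maps. Lifting the maps and the columns along a surjection $R^m\to N$, we see from the Krylov condition that $N'$ is finitely generated.

We claim that $N'=\bigoplus_{e\in E}C_e(a)$. One inclusion follows from \eqref{eq: stable}. For the other, let $e\in E$ and $v\in J_e$ with $vo\neq e^+$. Let $ge'$, with $e'\in E$, be the first edge from $e^+$ towards $vo$. Then column $v$ of $H_e(a)$ is the image of column $g^{-1}v$ of $H_{e'}(a)$ under one of our maps. Induction on the distance from $e^+$ to $vo$ proves the claim.
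\end{proof}

\begin{proof}[Proof of Theorem \ref{th: discrete}]
$(1)\Rightarrow(2)$. After Section \ref{sec: reverse}, only the forward implication remains, and by symmetry we may work over $R$. Put $\check a(g)=a(g^{-1})$, viewed as a series over $R^\op$. The map $a\mapsto\check a$ preserves sums and stars and reverses products. Also, $H_{\bar e}(\check a)$ is the transpose of $H_e(a)$.

Call $a$ \emph{good} if $[P,a]$ and $[P,\check a]$ both have finite rank. Elements of $RG$ are good, by step (i) of Section \ref{sec: forward}. Let $a,b$ be good, so that $\Cbar_e(a)=C_e(a)$ by Lemma \ref{th: closure}(ii). For $c=a+b$, $c=ab$ and $c=a^*$, respectively, put
\[
N_e=C_e(a)+C_e(b),\qquad N_e=a_e(C_e(b))+C_e(a),\qquad N_e=s_e(C_e(a)).
\]
These modules are defined, by Proposition \ref{th: cut} with $Z=I_e$. They are finitely generated and equivariant, and they vanish outside finitely many orbits. The same proposition gives $C_e(c)\subseteq N_e$ when we take $Z=G$. For $e\to e'$, it gives $N_{e'}|_{I_e}\subseteq N_e$ when we take $Z=I_{e'}$ and $v\in J_{e'}$ and use \eqref{eq: stable}. By Lemma \ref{th: krylov}, $[P,c]$ has finite rank. The same argument over $R^\op$ applies to $\check c$, so $c$ is good. Thus every rational series is good.
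\smallskip

$(2)\Rightarrow(3)$. This follows from Proposition \ref{th: free}.
\smallskip

$(3)\Rightarrow(1)$. Let $\Sigma\subseteq M_m(R)$ be generated by $\mu(x_1),\dots,\mu(x_l)$, and extend $\mu$ multiplicatively to the positive words $w$ in the letters $x_j$. Given $\rho\in R^m$, take new letters $y_1,\dots,y_m,z$ and put
\[
a=\sum_{i,\,w}(\mu(w)\rho)_i\;y_iwz .
\]
This is a recognizable series on a free monoid, so it is rational by the Kleene--Sch\"utzenberger theorem \cite[Th.~1.7.1]{BR}. By (3) and Proposition \ref{th: free}, the module $V$ is finitely generated. The map $f\mapsto(f(y_i))_i$ sends $(wz)\circ a$ to $\mu(w)\rho$, and sends the other generators of $V$ to $0$. So its image is the module generated by $\Sigma\rho$, which is therefore finitely generated. The same holds over $R^\op$.
\end{proof}

\section{Limits of the Criterion}\label{sec: limits}

\subsection{Rings over which it fails}

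The meaning of finite rank over a ring is not specified in \cite[Problem 3]{LR}. The next two examples, over a discrete field $k$ and with $X=\{x\}$, show that the answer is negative for our definition and also for the natural weaker one.

\begin{exam}
The free algebra $R=k\langle p,q\rangle$ is an IBN ring. For the rational series $a=(px)^*qx$, we have $x^m\circ a=(px)^*p^{m-1}q$. So $M$ is a free module of infinite rank.
\end{exam}

\begin{exam}
Let $R=k+p\,k[p,q]$, a commutative domain, and let $a=\sum_{i\ge1}p^2q^ix^i$. (We use the familiar fact that $q$ is almost integral but not integral over $R$; compare \cite[Ch.~7]{BR}.) With $f=\sum_{i\ge0}pq^ix^i$, we have $x^m\circ a=f\cdot pq^m$. So $M$ is contained in a free module of rank one. But $M$ is isomorphic to the ideal $(pq,pq^2,\dots)$, which is not finitely generated. By Theorem \ref{th: discrete}, $a$ is not rational.
\end{exam}

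Commutativity suffices for discrete rings. It does not suffice for complete ones, as the algebra $C[0,1]$ shows.

\begin{theo}\label{th: cstar}
Let $R$ be a unital $C^*$-algebra with its norm topology, and let $\Gamma$ be free on $x,y$. Then $[\F,a]$ has finite rank for every rational $a\in R^\Gamma$ $\iff$ $R$ is finite dimensional.
\end{theo}

\begin{proof}
If $R$ is finite dimensional, apply Theorem \ref{th: main}(a) and Proposition \ref{th: free}. Otherwise, $R$ has a self-adjoint element with infinite spectrum $K$ \cite[\S4.6]{KR}, so $C(K)\subseteq R$. Let $c\colon K\to[0,1/3]$ be a positive multiple of the distance to an accumulation point of $K$. Where $c>0$, put
\[
\ell=\log(1/c),\qquad \theta=1-c/\ell .
\]
The function $\ell$ is unbounded. However, $\theta$ and all the functions $c\ell^n$ extend continuously to $K$, with the values $1$ and $0$, respectively, where $c=0$. Consider the rational series
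\[
a=c\;\bar y^{\,*}\,x\,(\theta y)^*=\sum_{i,j\ge0}c\,\theta^j\;\bar y^{\,i}xy^j .
\]
A product of $n\ge1$ elements $\bar y^{\,i_l}xy^{j_l}$ has the form
\[
g=\bar y^{\,i}xy^{d_1}x\dotsb y^{d_{n-1}}xy^j,\qquad d_l=j_l-i_{l+1}.
\]
The element $g$ determines $n,i,j$ and the $d_l$. Its factorizations correspond to the choices of $j_l\ge d_l^+:=\max(d_l,0)$ for $l<n$. Pointwise on $K$, their weights add up to
\[
\sum_{j_l\ge d_l^+}c^n\,\theta^{\,j+j_1+\dots+j_{n-1}}=c\,\ell^{\,n-1}\,\theta^{\,j+d_1^++\dots+d_{n-1}^+}.
\]
The terms are nonnegative and the sum is continuous, so the convergence is uniform by Dini's theorem. Hence $a^*$ converges, and it is rational.

Suppose $[\F,a^*]$ has finite rank. Then the module $V_x$ of $a^*$ is finitely generated. So is its image under $f\mapsto f(1)$, which is the right ideal $\sum_{n\ge0}c\ell^nR$. Thus $c\ell^N=\sum_{n<N}c\ell^nr_n$ for some $N$ and some $r_n\in R$.

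Given $\xi\in K$ with $c(\xi)>0$, extend evaluation at $\xi$ to a state $\varphi$ of $R$. By Cauchy--Schwarz, $\varphi(fr)=f(\xi)\varphi(r)$ for $f\in C(K)$ and $r\in R$. We obtain $\ell(\xi)^N\le\sum_{n<N}\ell(\xi)^n\|r_n\|$. This is impossible, since $\ell$ is unbounded.
\end{proof}

\subsection{Groups for which it fails}

One might hope to reach other groups by changing the operator. Let $k$ be a discrete field, and let $\mathcal S$ be any $G$-set with finite stabilizers, so that each $a\in k^G$ defines an $\mathcal S\times\mathcal S$ matrix. A \emph{test operator} is an $\mathcal S\times\mathcal S$ matrix $F$ with finitely many nonzero entries in each row and column. Then $[F,a]$ is defined for every $a$. Both $\F$ and $P$ are test operators.

\begin{theo}\label{th: groups}
Suppose that $k$ is infinite or that $G$ is countable. The following are equivalent.
\begin{enumerate}
\item[(1)] There is a test operator $F$ such that $a\in k^G$ is rational $\iff$ $[F,a]$ has finite rank.
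\item[(2)] $G$ acts on a tree with finite vertex stabilizers.
\end{enumerate}
\end{theo}

For finitely generated $G$, condition (2) says that $G$ is virtually free \cite{KPS}. The proof uses the Almost Stability Theorem. Two functions are \emph{almost equal} if they differ at finitely many points.

\begin{theo}[Dicks--Dunwoody {\cite[Th.~III.8.5]{DD}}]\label{th: DD}
Let $D$ be a $G$-set with finite stabilizers, and let $A$ be a nonempty set with trivial action. Every $G$-stable almost equality class of functions $D\to A$ is the vertex set of a $G$-tree with finite edge stabilizers.
\end{theo}

\begin{proof}[Proof of Theorem \ref{th: groups}]
Theorem \ref{th: main} gives $(2)\Rightarrow(1)$. Assume (1). For any test operator $F'$ and any series $a$, we have the finite sums
\begin{equation}\label{eq: commutator}
[F',a](s,s')=\sum_{g}a(g)\big(F'(s,gs')-F'(g^{-1}s,s')\big).
\end{equation}
For $g\in G$, the matrix $[F,g]$ has finite rank, and its rows and columns have finite support. So it has finitely many nonzero entries. By \eqref{eq: commutator}, the almost equality class of $F\colon\mathcal S\times\mathcal S\to k$ is $G$-stable. By Theorem \ref{th: DD}, it is the vertex set of a $G$-tree.

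Let $F'$ be a vertex, with stabilizer $L$. If $a$ is supported on $L$, then $[F',a]=0$ by \eqref{eq: commutator}. So $[F,a]=[F-F',a]$ has finite rank, and $a$ is rational. We show that this forces $L$ to be finite.

Suppose $L$ is infinite. If $k$ is finite, then $G$ is countable, so there are countably many rational series; but $k^L$ is uncountable. If $k$ is infinite, choose $a\in k^L$ whose coefficients exhaust a countably infinite subfield. The coefficients of a rational series lie in a finitely generated subring of $k$. Such a subring maps onto a finite field, so it contains no infinite field. Both cases are contradictory.
\end{proof}

\section{Connes Rank and Hankel Rank}\label{sec: ranks}

Let $k$ be a field, let $|X|=n\ge1$, and let $a\in k^\Gamma$ be rational. In the notation of Section \ref{sec: free}, the \emph{Connes rank} and the \emph{Hankel rank} of \cite{LR} are $r=\dim M$ and $h=\dim V$.

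\begin{theo}\label{th: ranks}
We have $r\le n(h+1)$ and $h\le n(r+1)$. The first bound is attained for every $n,h\ge1$, and the second for every $n,r\ge1$.
\end{theo}

\begin{proof}
\emph{(i): The bounds.} Multiplication by $y-1$ is injective on $V_y$, as one sees from a shortest word in the support. So $V_{\bar y}\subseteq V$ and $V_{\bar y}\cdot(\bar y-1)\subseteq M$ have the same dimension. By \eqref{eq: kill}, both are killed by $f\mapsto y\circ f$. Now \eqref{eq: Vy} gives
\[
\dim V_y\le1+\min(h,r)-\dim V_{\bar y}.
\]
Summing over $y\in X$, we get
\[
\max(h,r)\le\sum_{y\in X\cup\overline X}\dim V_y\le n\big(1+\min(h,r)\big).
\]

\emph{(ii): The first bound is attained.} Fix $m\ge1$. Put $\sigma=\sum_{x\in X}x$ and $a=\sigma^m+\sum_{x\in X}\bar x$. For $x\in X$, the space $V_x$ has basis $1,\sigma,\dots,\sigma^{m-1}$, and $V_{\bar x}=k$. So $h=m$. The space $M$ is spanned by the $\sigma^j(x-1)$ with $j<m$ and by the $\bar x-1$. Their terms of greatest length are linearly independent, so $r=n(m+1)$.
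\smallskip

\emph{(iii): The second bound is attained.} Put $t_x=x^*x$, $\pi=\sum_{x\in X}t_x$ and $a=\pi^m+\sum_{x\in X}\bar x^{\,*}$. For $x,z\in X$, and with the convention $\pi^{-1}=0$, we have
\[
x\circ a=\pi^{m-1}x^*,\qquad z\circ(\pi^jx^*)=\pi^{j-1}z^*+\delta_{xz}\,\pi^jx^* .
\]
So $V_x$ is spanned by the $\pi^jx^*$ with $0\le j<m$, while $V_{\bar x}=k\,\bar x^{\,*}$. Since $y^*(y-1)=-1$ for every letter $y$, the space $M$ has basis $1,\pi,\dots,\pi^{m-1}$. Thus $r=m$.

The $t_x$ generate a free algebra, because their lowest terms are the letters $x$. Comparing terms of highest degree in the $t_x$ shows that the series $\pi^jx^*=\pi^j(1+t_x)$ are linearly independent. They involve no barred letter, so they remain independent when the $\bar x^{\,*}$ are adjoined. Hence $h=n(m+1)$.
\end{proof}

\appendix
\section{A Wider Star, and Open Problems}\label{sec: extensions}

\subsection{Summing the powers in order}

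Over a valued field, Theorem \ref{th: main} survives if $a^*$ is admitted whenever $1+a+a^2+\dotsb$ makes sense, even if only through cancellation. The absolute value may be trivial, so this also strengthens Theorem \ref{th: LR} in its original setting. The stars used in Section \ref{sec: reverse} are of this kind as well, so it is enough to extend \eqref{eq: rank}.

\begin{prop}
Let $k$ be a field with an absolute value, and let $a\in k^G$. Suppose that the products $a^{l+1}=a\cdot a^l$ converge, and that for each $g$ the ordinary series $s(g)=\sum_{l\ge0}a^l(g)$ converges. Then $\rk H_e(s)\le\rk H_e(a)$ for every $e$.
\end{prop}

\begin{proof}
We may assume that $k$ is complete and that $r=\rk H_e(a)$ is finite. The proof of Lemma \ref{th: closure} gives $\dim\Cbar_e(a)\le r$.

Let $z$ be an indeterminate. Consider the power series $f=\sum_lf_lz^l$, with all $f_l$ in the domain of $a_e$, such that $(1-za_e)f\in\Cbar_e(a)[[z]]$. They form a $k[[z]]$-module, which $1-za_e$ embeds in a free module of rank $r$. By the proof of Proposition \ref{th: cut}(i), and since $H_e(1)=0$, this module contains the columns of $\sum_lH_e(a^l)z^l$. So the minors of size $r+1$ of that matrix vanish.

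It remains to put $z=1$. If $k$ is nonarchimedean, evaluation at $1$ is a homomorphism on the ring of power series whose coefficients tend to $0$. Otherwise $k$ is $\mathbb R$ or $\mathbb C$, and we let $z\to1^-$ and use Abel's theorem.
\end{proof}

\subsection{The remaining rings}

Our conditions on $R$ are necessary and sufficient for discrete rings and for $C^*$-algebras. For other topological rings we have only proved that they are sufficient.

\begin{prob}
Does Theorem \ref{th: main} hold over every noetherian Hausdorff ring, complete or not?
\end{prob}

\begin{prob}
Find a topological version of the Krylov condition that characterizes the complete rings over which the criterion holds.
\end{prob}

\begin{thebibliography}{KPS73}

\bibitem[BR11]{BR} J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge University Press, 2011.

\bibitem[Bou89]{Bou} N.~Bourbaki, \emph{General topology, Chapters 1--4}, Springer, 1989.

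\bibitem[Con94]{Con} A.~Connes, \emph{Noncommutative geometry}, Academic Press, 1994.

\bibitem[Der75]{Der} Y.~Derriennic, \emph{Marche al\'eatoire sur le groupe libre et fronti\`ere de Martin}, Z. Wahrsch. Verw. Gebiete \textbf{32} (1975), 261--276.

\bibitem[DD89]{DD} W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[DR97]{DR} G.~Duchamp and C.~Reutenauer, \emph{Un crit\`ere de rationalit\'e provenant de la g\'eom\'etrie non commutative}, Invent. Math. \textbf{128} (1997), 613--622.

\bibitem[JV84]{JV} P.~Julg and A.~Valette, \emph{$K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree}, J. Funct. Anal. \textbf{58} (1984), 194--215.

\bibitem[KR83]{KR} R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~I}, Academic Press, 1983.

\bibitem[KPS73]{KPS} A.~Karrass, A.~Pietrowski and D.~Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. \textbf{16} (1973), 458--466.

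\bibitem[Lal93]{Lal} S.~P. Lalley, \emph{Finite range random walk on free groups and homogeneous trees}, Ann. Probab. \textbf{21} (1993), 2087--2130.

\bibitem[LR]{LR} A.~Lauve and C.~Reutenauer, \emph{Rational series in the free group and the Connes operator}, arXiv:1806.03540.

\bibitem[Lin00]{Lin} P.~A. Linnell, \emph{A rationality criterion for unbounded operators}, J. Funct. Anal. \textbf{171} (2000), 115--121.

\bibitem[LS13]{LS} S.~Lombardy and J.~Sakarovitch, \emph{The validity of weighted automata}, Internat. J. Algebra Comput. \textbf{23} (2013), no.~4.

\bibitem[MY60]{MY} R.~McNaughton and H.~Yamada, \emph{Regular expressions and state graphs for automata}, IRE Trans. Electronic Computers \textbf{9} (1960), 39--47.

\bibitem[Miy21]{Miy} A.~Miyagawa, \emph{A characterization of rationality for operators in free semicircular elements}, arXiv:2109.08841.

\bibitem[Yin26]{Yin} S.~Yin, \emph{Rationality criteria of affiliated operators}, arXiv:2611.39381.

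\end{thebibliography}
\end{document}
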